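\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sep}{Sep}

\begin{document}
\title[Martingale chaining and Riemann sums]{Martingale chaining and almost everywhere convergence of Riemann sums along sets of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a finite set of positive integers, and consider the Riemann sums
\[
R_nf(x)\coloneqq\frac1n\sum_{j=0}^{n-1}f\Big(x+\frac jn\Big),\qquad n\in S .
\]
We prove that for $p>1$ the $L^p$ norm of their maximal operator is bounded in terms of $p$ and the length of the longest divisibility chain among the least common multiples of elements of $S$. It follows that Rudin's necessary condition for almost everywhere convergence is also sufficient for every set made of successive blocks without long ladders. This covers the sets built from matroids of bounded rank, which can have infinite dimension in the sense of Dubins and Pitman. Whether Rudin's condition suffices for all sets is not decided here.
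\end{abstract}
\maketitle

\section{Introduction}

Ever since Jessen's paper \cite{jessen} it has been a basic question for which sets $S\subset\mathbb N$ the Riemann sums of a Lebesgue integrable function on $\T=\mathbb R/\mathbb Z$ converge almost everywhere to its integral. Convergence in norm always holds, but pointwise convergence depends on the arithmetic of $S$. The reason is that the operators $R_n$ are conditional expectations satisfying
\begin{equation}\label{e.semigroup}
R_nR_m=R_{\lcm(n,m)} .
\end{equation}
The survey \cite{rw} gives an account of the subject.

We need some terminology to describe what is known. A \emph{chain} is a set of integers totally ordered by divisibility. We write $[D_1,\dots,D_d]$ for the set of all $\lcm(n_1,\dots,n_d)$ with $n_j\in D_j$. The \emph{dimension} of $S$ is the least $d$ such that $S\subset[D_1,\dots,D_d]$ for some chains $D_1,\dots,D_d$. A \emph{Rudin set} is a finite set of integers none of which divides the least common multiple of the others, and the \emph{breadth} of $S$ is the supremum of the cardinalities of the Rudin sets in $S$. The following statement collects results of Jessen, Rudin, Dubins and Pitman, and Karagulyan.

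\begin{thm}[\cite{jessen,rudin,dp,kar}]\label{t.known}
Let $S\subset\mathbb N$ be infinite. All limits below are taken as $n\to\infty$ in $S$.
\begin{enumerate}
\item[(i)] If $S$ has finite dimension $d$, then $R_nf\to\int f$ almost everywhere for every $f\in L(\log L)^{d-1}(\T)$.
\item[(ii)] If $S$ has infinite breadth, then for every $\epsilon>0$ there is a measurable $f$ with $0\le f\le1$, $\int f<\epsilon$, and $\limsup R_nf\ge\frac12$ everywhere.
\item[(iii)] Let $q_1<q_2<\cdots$ be the primes, and let $S$ consist of the numbers $q_1\cdots q_k/q_j$ with $j\le k$. Then $S$ has infinite dimension, and yet $R_nf\to\int f$ almost everywhere for every $f\in L^p(\T)$, $p>1$.
\end{enumerate}
\end{thm}

Part (iii) answered a question studied by Bugeaud and Weber \cite{bw}. Thus finite dimension is sufficient but not necessary for convergence, while finite breadth is necessary. The main problem left open by Theorem~\ref{t.known} is the converse of Rudin's theorem: \emph{does finite breadth imply almost everywhere convergence for all bounded functions?}

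The proof of (i) iterates Doob's inequality, once for each chain, and the proof of (iii) uses a covering lemma adapted to that particular set. Neither argument applies when the primes dividing the elements of $S$ are arranged like the points and lines of a projective plane. Such a configuration has breadth $3$, but the number of chains needed to generate it grows like a power of its size; see Corollary~\ref{c.planes}.

In this paper we prove the converse of Rudin's theorem for a class of sets that contains all such configurations. We do not prove it for arbitrary sets. Let $\overline S$ be the set of least common multiples of nonempty finite subsets of $S$. We show in Theorem~\ref{t.height} that if no chain in $\overline S$ has more than $h+1$ elements, then
\[
\Big\|\max_{n\in S}|R_nf|\Big\|_p\le C(h,p)\|f\|_p,\qquad 1<p\le\infty,
\]
whatever the cardinality, the dimension, and the prime factors of $S$ may be. Next, call $S$ a \emph{quasichain of order $h$} if each element of $\overline S$ is incomparable with at most $h$ members of any given chain in $\overline S$. Chains are the quasichains of order $0$. Theorem~\ref{t.quasi} states that, for $f\in L^p$ with $p>1$, chains may be replaced by quasichains in the theorem of Dubins and Pitman. Finally, Theorem~\ref{t.rudin} shows that finite breadth is necessary and sufficient for convergence along sets made of successive blocks without long ladders.

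The key step is to prove more than a maximal inequality. On a product space, the Riemann sums become conditional expectations $E_Bf$, where $B$ runs over a family of sets of coordinates. We show that $B\mapsto E_Bf(x)$ is H\"older continuous in the sense that
\[
|E_Bf(x)-E_{B'}f(x)|\le a(x)\,\nu^x\big(\Sep(B,B')\big)^{\gamma},\qquad \|a\|_p\lesssim\|f\|_p .
\]
Here $\nu^x$ is a probability measure on sets of coordinates, and $\Sep(B,B')$ is the collection of the sets contained in exactly one of $B$ and $B'$. This stronger property survives the formation of martingale sums, at the price of a smaller exponent $\gamma$. It can therefore be proved by induction on the length of the longest chain.

Several tools come from elsewhere. The chaining in Lemma~\ref{l.chain} is an adaptation of the chaining with fractional covers of Alon, Ben-Eliezer, Dagan, Moran, Naor, and Yogev \cite{alon}; see also \cite{bdr}. The approximations used in it come from the closure algorithm of learning theory \cite{hsw}. The good-$\lambda$ argument is Burkholder's \cite{burk}, and exponents $p<2$ are reached by the bootstrap of Nagel, Stein, and Wainger \cite{nsw}. The passage from Riemann sums to product spaces goes back to \cite{dp,kar}, and the Ramsey argument in Theorem~\ref{t.rudin} is the usual one for semi-ladders \cite{fpst}.

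\section*{Notation}
All functions are real valued. The relation $A\lesssim_\tau B$ means that $A\le CB$ with $C$ depending only on $\tau$, and $[N]\coloneqq\{1,\dots,N\}$. A finite partially ordered set has \emph{height} at most $h$ if its chains have at most $h+1$ elements. Integers are ordered by divisibility and sets by inclusion. A nonempty family $\B$ of subsets of $[N]$ is a \emph{closed family} if $B\cap B'\in\B$ whenever $B,B'\in\B$. Its least member is denoted by $B_0$.

On a product of $N$ probability spaces, $E_B$ is the conditional expectation given the coordinates in $B$, and
\[
M_\B f\coloneqq\max_{B\in\B}|E_Bf| .
\]
The cube $\{-1,1\}^N$ carries the uniform measure, with probability $\Pb$ and expectation $\E$. A sequence $\phi_1,\dots,\phi_N$ of functions on the cube is \emph{predictable} if $\phi_i(x)$ depends only on $x_1,\dots,x_{i-1}$. We use Doob's maximal inequalities and Burkholder's inequality $\|(\sum_jd_j^2)^{1/2}\|_p\lesssim_p\|\sum_jd_j\|_p$, valid for martingale differences $d_j$ and $1<p<\infty$; see \cite{burk}.

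\section{Martingale inequalities for H\"older functions on closed families}

In this section we introduce the H\"older seminorms mentioned above and estimate them on martingale sums. For $B,B'\subset[N]$ let
\[
\Sep(B,B')\coloneqq\{T\subset[N]:\ T\text{ is contained in exactly one of }B,B'\}.
\]
Let $\B$ be a closed family and $0<\gamma\le\frac12$. For $\phi:\B\to\mathbb R$ we define $\|\phi\|_{(\gamma)}$ to be the least $a\ge0$ for which there is a probability measure $\nu$ on the subsets of $[N]$ with
\begin{equation}\label{e.holder}
|\phi(B)-\phi(B')|\le a\,\nu\big(\Sep(B,B')\big)^\gamma\qquad\text{for all }B,B'\in\B .
\end{equation}
The least value exists by compactness. We say that a measure $\nu$ for which it is attained \emph{controls} $\phi$. If $\nu_1,\nu_2$ control functions with values $a_1,a_2$, not both zero, then the concavity of $t^\gamma$ shows that their sum satisfies \eqref{e.holder} with $a=a_1+a_2$ and $\nu=(a_1\nu_1+a_2\nu_2)/a$. Hence $\|\cdot\|_{(\gamma)}$ is a seminorm. It vanishes on constants, it is nondecreasing in $\gamma$, and
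\begin{equation}\label{e.sup}
\max_{B\in\B}|\phi(B)|\le|\phi(B_0)|+\|\phi\|_{(\gamma)} .
\end{equation}

The following lemma carries the main weight of the paper.

\begin{lem}\label{l.chain}
Let $h\ge1$, let $0<\gamma\le\frac12$, and let $\B$ be a closed family of height at most $h$. Suppose that $\phi_1,\dots,\phi_N:\{-1,1\}^N\to\mathbb R^\B$ is a predictable sequence with $\sum_i\|\phi_i(x)\|_{(\gamma)}^2\le1$ for all $x$. Then
\[
\E\Big\|\sum_{i=1}^Nx_i\phi_i\Big\|_{(\gamma/2)}\lesssim_{h,\gamma}1 .
\]
\end{lem}

\begin{proof}
We usually suppress $x$ and write $F\coloneqq\sum_ix_i\phi_i$. Let $m_i\coloneqq\|\phi_i\|_{(\gamma)}^2$, and let $\nu_i$ control $\phi_i$. We choose $\nu_i$ as a function of $\phi_i$, so that $m_i$ and $\nu_i$ are predictable. Since $2\gamma\le1$ and $\sum_im_i\le1$, Jensen's inequality gives
\begin{equation}\label{e.var}
\sum_i\big(\phi_i(B_i)-\phi_i(B_i')\big)^2\le\Big(\sum_im_i\,\nu_i\big(\Sep(B_i,B_i')\big)\Big)^{2\gamma}
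\end{equation}
for any $B_i,B_i'\in\B$.

We first place the measures $m_i\nu_i$ side by side on the unit interval. Let $s_0\coloneqq0$ and $s_i\coloneqq m_1+\dots+m_i$. Following a fixed ordering of the sets $T\subset[N]$, we split $[s_{i-1},s_i)$ into intervals of lengths $m_i\nu_i(\{T\})$, and we put $T(\omega)\coloneqq T$ on the interval belonging to $T$. On $[s_N,1)$ we put $T(\omega)\coloneqq\emptyset$. The number $s_i$ and the restriction of $T(\cdot)$ to $[0,s_i)$ depend only on $x_1,\dots,x_{i-1}$. Let $\nu$ be the distribution of $T(\omega)$ for $\omega$ uniform in $[0,1)$. The empty set separates no pair, so
\begin{equation}\label{e.nu}
\nu\big(\Sep(B,B')\big)=\sum_im_i\,\nu_i\big(\Sep(B,B')\big).
\end{equation}
We will verify \eqref{e.holder} for $F$ with this measure $\nu$.

\smallskip
\emph{Step 1: A family of martingales.} Let $\omega_1,\omega_2,\dots$ be independent and uniform in $[0,1)$, independent of $x$, and let $\E_\omega$ denote the expectation with respect to them. For $T\subset[N]$ let $\langle T\rangle$ be the least member of $\B$ containing $T$; if no member contains $T$, we set $\langle T\rangle\coloneqq B_0$. For finite sets $J,J'\subset\mathbb N$ define
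\begin{gather*}
C_i^J\coloneqq\Big\langle\bigcup\{T(\omega_j):\ j\in J,\ \omega_j<s_i\}\Big\rangle,\qquad Z^J\coloneqq\sum_ix_i\phi_i(C_i^J),\\
V(J,J')\coloneqq\sum_i\big(\phi_i(C_i^J)-\phi_i(C_i^{J'})\big)^2 .
\end{gather*}
For fixed $J$ and fixed $(\omega_j)$, the sequence $\phi_i(C_i^J)$ is predictable. From $\cosh t\le e^{t^2/2}$ we therefore get, for every $\lambda>0$,
\[
\E\exp\Big(\lambda(Z^J-Z^{J'})-\frac{\lambda^2}2V(J,J')\Big)\le1 .
\]
For $k\ge0$ let $\mathcal J_k$ be the collection of subsets of $[2^{k+1}]$ with at most $h$ elements, so that $|\mathcal J_k|\le2^{h(k+2)}$. Let $\lambda_k\coloneqq2^{k\gamma}$ and
\[
\Psi_k\coloneqq\sum_{J,J'\in\mathcal J_k}\exp\Big(\lambda_k(Z^J-Z^{J'})-\frac{\lambda_k^2}2V(J,J')\Big),\qquad\psi_k\coloneqq\E_\omega\log\Psi_k .
\]
Then $\Psi_k\ge1$, and Jensen's inequality yields
\begin{equation}\label{e.psi}
\psi_k\ge0,\qquad\E\psi_k\le2h(k+2).
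\end{equation}
Each term of $\Psi_k$ is at most $\Psi_k$. Hence, pointwise in $x$ and $(\omega_j)$ and simultaneously for all $J,J'\in\mathcal J_k$,
\begin{equation}\label{e.link}
|Z^J-Z^{J'}|\le\frac{\lambda_k}2V(J,J')+\frac1{\lambda_k}\log\Psi_k .
\end{equation}

\smallskip
\emph{Step 2: Approximation of a fixed set.} Fix $x$, $B\in\B$, and $r\ge1$. We may assume that the $\omega_j$ are distinct. Call $j\in[r]$ \emph{new in $[r]$} if $T(\omega_j)\subset B$ and
\[
T(\omega_j)\not\subset\Big\langle\bigcup\{T(\omega_l):\ l\in[r],\ \omega_l<\omega_j,\ T(\omega_l)\subset B\}\Big\rangle .
\]
Let $J_r(B)$ be the set of these indices. Take the indices with $T(\omega_j)\subset B$ in increasing order of $\omega_j$. The closures of the successive unions form an increasing sequence in $\B$, which starts from $\langle\emptyset\rangle=B_0$ and changes exactly at the new indices. Consequently $|J_r(B)|\le h$, and
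\[
C_i\coloneqq C_i^{J_r(B)}=\Big\langle\bigcup\{T(\omega_l):\ l\in[r],\ \omega_l<s_i,\ T(\omega_l)\subset B\}\Big\rangle\subset B .
\]

The sum $\sum_im_i\nu_i(\Sep(B,C_i))$ is the conditional probability, given $\omega_1,\dots,\omega_r$, that for some $i$ we have
\[
\omega_{r+1}\in[s_{i-1},s_i),\qquad T(\omega_{r+1})\subset B,\qquad T(\omega_{r+1})\not\subset C_i .
\]
When this happens, $r+1$ is new in $[r+1]$. At most $h$ indices are new in $[r+1]$, and by symmetry all indices are equally likely to be new. The event thus has probability at most $h/(r+1)$. By \eqref{e.var} and Jensen's inequality,
\begin{equation}\label{e.approx}
\E_\omega\sum_i\big(\phi_i(B)-\phi_i(C_i^{J_r(B)})\big)^2\le(h/r)^{2\gamma}\le h\,r^{-2\gamma}.
\end{equation}

\smallskip
\emph{Step 3: Chaining.} We keep $x$ fixed and define
\[
Y_k(B)\coloneqq\E_\omega Z^{J_{2^k}(B)} .
\]
As $N$ is finite, \eqref{e.approx} implies that $Y_k(B)\to F(B)$ when $k\to\infty$. The sets $J_{2^k}(B)$ and $J_{2^{k+1}}(B)$ belong to $\mathcal J_k$, and by \eqref{e.approx} the corresponding $V$ has $\E_\omega V\le4h2^{-2k\gamma}$. Averaging \eqref{e.link} gives
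\[
|Y_{k+1}(B)-Y_k(B)|\le2^{-k\gamma}(2h+\psi_k).
\]

Now let $B,B'\in\B$ and $\rho\coloneqq\nu(\Sep(B,B'))$. If $\rho=0$, then $F(B)=F(B')$ by \eqref{e.var} and \eqref{e.nu}. Otherwise choose $k\ge0$ with $2^{-k-1}<\rho\le2^{-k}$. By \eqref{e.var}, \eqref{e.nu}, and \eqref{e.approx},
\[
\E_\omega V\big(J_{2^k}(B),J_{2^k}(B')\big)\le3\big(2h2^{-2k\gamma}+\rho^{2\gamma}\big)\le9h2^{-2k\gamma},
\]
so \eqref{e.link} gives $|Y_k(B)-Y_k(B')|\le2^{-k\gamma}(5h+\psi_k)$. Adding these estimates we find
\[
|F(B)-F(B')|\le3\sum_{l\ge k}2^{-l\gamma}(5h+\psi_l)\le6\rho^{\gamma/2}\sum_{l\ge0}2^{-l\gamma/2}(5h+\psi_l).
\]
Therefore $\|F\|_{(\gamma/2)}\le6\sum_{l\ge0}2^{-l\gamma/2}(5h+\psi_l)$, and the lemma follows from \eqref{e.psi}.
\end{proof}

A stopping time argument removes the normalization.

\begin{thm}\label{t.type}
Let $h$, $\gamma$, and $\B$ be as in Lemma~\ref{l.chain}, and let $1<p<\infty$. Every predictable sequence $\phi_1,\dots,\phi_N$ with values in $\mathbb R^\B$ satisfies
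\[
\bigg\|\,\Big\|\sum_ix_i\phi_i\Big\|_{(\gamma/2)}\bigg\|_p\lesssim_{h,\gamma,p}\bigg\|\Big(\sum_i\|\phi_i\|_{(\gamma)}^2\Big)^{1/2}\bigg\|_p .
\]
\end{thm}

\begin{proof}
Let $A\ge1$ be the constant in Lemma~\ref{l.chain}. Put
\[
F_t\coloneqq\sum_{i\le t}x_i\phi_i,\qquad F^*\coloneqq\max_t\|F_t\|_{(\gamma/2)},\qquad\sigma_t\coloneqq\Big(\sum_{i\le t}\|\phi_i\|_{(\gamma)}^2\Big)^{1/2}.
\]
The sequence $\sigma_t$ is predictable. Fix $\lambda>0$ and $\epsilon\in(0,1)$, and let $\tau$ be the first $t$ with $\|F_t\|_{(\gamma/2)}>\lambda$. On the event $\{F^*>\lambda\}$ define
\[
G_t\coloneqq\sum_{\tau<i\le t}x_i\phi_i\one_{\{\sigma_i\le\epsilon\lambda\}} .
\]
If $F^*>3\lambda$ and $\sigma_N\le\epsilon\lambda$, then $\|F_\tau\|_{(\gamma/2)}\le2\lambda$ and $G_t=F_t-F_\tau$ for $t\ge\tau$. In that case $\max_t\|G_t\|_{(\gamma/2)}>\lambda$.

Conditionally on $x_1,\dots,x_\tau$, the sequence $\|G_t\|_{(\gamma/2)}$ is a nonnegative submartingale. By Lemma~\ref{l.chain}, its last term has mean at most $A\epsilon\lambda$. Doob's weak type inequality now gives
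\[
\Pb(F^*>3\lambda)\le A\epsilon\,\Pb(F^*>\lambda)+\Pb(\sigma_N>\epsilon\lambda).
\]
Integrating against $p\lambda^{p-1}d\lambda$ we obtain $3^{-p}\|F^*\|_p^p\le A\epsilon\|F^*\|_p^p+\epsilon^{-p}\|\sigma_N\|_p^p$. It remains to take $\epsilon=3^{-p}/(2A)$.
\end{proof}

\section{A maximal inequality on product spaces}

We now apply Theorem~\ref{t.type} to conditional expectations. The next lemma is the interpolation device needed for $p<2$. In it, and in the rest of the paper, $s$ runs over the integer powers of $2$.

\begin{lem}\label{l.trunc}
Let $1<p<2$. Given finitely many functions $u_i$, let $g\coloneqq(\sum_iu_i^2)^{1/2}$ and $u_{i,s}\coloneqq u_i\one_{\{|u_i|>sg\}}$. Then
\begin{equation}\label{e.trunc}
|u_i-u_{i,s}|\le sg,\qquad\sum_i\sum_ss^{2-p}|u_{i,s}|^p\lesssim_pg^p .
\end{equation}
Moreover, for all numbers $a,b\ge0$,
\begin{equation}\label{e.opt}
\inf_s\big(s^{1-2/p}a+sb\big)\le3a^{p/2}b^{1-p/2}.
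\end{equation}
\end{lem}

\begin{proof}
The first inequality is clear. Where $g>0$, the sum of $s^{2-p}$ over $s<|u_i|/g$ is $\lesssim_p(|u_i|/g)^{2-p}$. The double sum is therefore $\lesssim_pg^{p-2}\sum_iu_i^2=g^p$. For \eqref{e.opt} with $a,b>0$, take $s$ between $(a/b)^{p/2}$ and $2(a/b)^{p/2}$. If $a=0$ or $b=0$, let $s\to0$ or $s\to\infty$.
\end{proof}

For a function $f$ on the cube we write $E_\bullet f(x)$ for the function $B\mapsto E_Bf(x)$ on $\B$.

\begin{thm}\label{t.cube}
For every $h\ge0$ and $1<p<2$ there is $\gamma=\gamma(h,p)\in(0,\frac12]$ with the following property. For every $N$, every closed family $\B$ of subsets of $[N]$ of height at most $h$, and every $f:\{-1,1\}^N\to\mathbb R$,
\[
\|M_\B f\|_p+\big\|\,\|E_\bullet f\|_{(\gamma)}\big\|_p\lesssim_{h,p}\|f\|_p .
\]
\end{thm}

\begin{proof}
We use induction on $h$. If $h=0$, then $\B$ has one member and we may take $\gamma=\frac12$. Let $h\ge1$ and $\gamma\coloneqq\gamma(h-1,p)$. All implied constants in this proof depend only on $h$ and $p$. Let $K<\infty$ be the norm of $M_\B$ on $L^p$.

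After permuting the coordinates we may assume that $B_0=[m]$ for some $m\ge0$. Write $E_{[i]}f-E_{[i-1]}f=x_iu_i$, where $u_i$ depends only on $x_1,\dots,x_{i-1}$. For $i>m$ and any function $u$, define $Q_iu(x)\in\mathbb R^\B$ by
\[
Q_iu(x)(B)\coloneqq\one_{\{i\in B\}}E_Bu(x).
\]
Let $\phi_i\coloneqq Q_iu_i$ for $i>m$ and $\phi_i\coloneqq0$ for $i\le m$. This sequence is predictable, and $E_B(x_iu_i)=x_i\phi_i(B)$ for $i>m$. Hence
\begin{equation}\label{e.decomp}
E_\bullet f=E_{B_0}f+\sum_{i>m}x_i\phi_i ,
\end{equation}
where the first term on the right is constant on $\B$.

We claim that for every $i>m$ and every function $u$,
\begin{equation}\label{e.ind}
\big\|\,\|Q_iu\|_{(\gamma)}\big\|_p\lesssim\|u\|_p .
\end{equation}
Let $\B_i\coloneqq\{B\in\B:i\in B\}$. If $\B_i$ is empty, then $Q_i=0$. Otherwise $\B_i$ is a closed family, and its height is at most $h-1$ because it does not contain $B_0$. Fix $x$. Let $a$ be the seminorm of the restriction of $E_\bullet u(x)$ to $\B_i$, and let $\nu$ control this restriction. The set $\{i\}$ belongs to $\Sep(B,B')$ whenever $B\in\B_i$ and $B'\in\B\setminus\B_i$. Using the measure $\frac12(\nu+\delta_{\{i\}})$ in \eqref{e.holder}, we see that
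\[
\|Q_iu(x)\|_{(\gamma)}\le2a+2M_{\B_i}u(x).
\]
The claim now follows from the inductive hypothesis for $\B_i$.

Next we estimate the square function in Theorem~\ref{t.type}. Let $g$ and $u_{i,s}$ be as in Lemma~\ref{l.trunc} for the functions $u_i$, $i>m$. By Burkholder's inequality, $\|g\|_p\lesssim\|f\|_p$. Put
\[
a_{i,s}\coloneqq\|Q_iu_{i,s}\|_{(\gamma)},\qquad a_i\coloneqq\Big(\sum_ss^{2-p}a_{i,s}^p\Big)^{1/p}.
\]
By \eqref{e.ind} and \eqref{e.trunc},
\begin{equation}\label{e.ai}
\E\sum_ia_i^p\lesssim\|g\|_p^p .
\end{equation}

Fix $x$ and $i$, and let $\nu_s$ control $Q_iu_{i,s}(x)$. If $a_i>0$, put $w_s\coloneqq s^{2-p}a_{i,s}^p/a_i^p$ and $\nu\coloneqq\sum_sw_s\nu_s$, which is a probability measure. Since $w_s\le1$ and $\gamma\le1/p$, every collection $\mathcal S$ of sets satisfies
\[
a_{i,s}\nu_s(\mathcal S)^\gamma=s^{1-2/p}a_iw_s^{1/p}\nu_s(\mathcal S)^\gamma\le s^{1-2/p}a_i\,\nu(\mathcal S)^\gamma .
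\]
If $a_i=0$, the inequality between the outer terms holds with any $\nu$. By \eqref{e.trunc}, the values of $Q_i(u_i-u_{i,s})$ are at most $sM_\B g$ in absolute value. Therefore, for all $s$ and all $B,B'\in\B$,
\[
|\phi_i(B)-\phi_i(B')|\le s^{1-2/p}a_i\,\nu\big(\Sep(B,B')\big)^\gamma+2sM_\B g .
\]
Minimizing in $s$ by \eqref{e.opt}, we conclude that
\[
\|\phi_i\|_{(\gamma p/2)}\le3a_i^{p/2}(2M_\B g)^{1-p/2}.
\]
We square, sum over $i$, and use H\"older's inequality and \eqref{e.ai}. This gives
\[
\bigg\|\Big(\sum_i\|\phi_i\|_{(\gamma p/2)}^2\Big)^{1/2}\bigg\|_p\lesssim\Big(\E\sum_ia_i^p\Big)^{1/2}\|M_\B g\|_p^{1-p/2}\lesssim K^{1-p/2}\|f\|_p .
\]

By \eqref{e.decomp} and Theorem~\ref{t.type} it follows that
\begin{equation}\label{e.boot}
\big\|\,\|E_\bullet f\|_{(\gamma p/4)}\big\|_p\lesssim K^{1-p/2}\|f\|_p .
\end{equation}
Together with \eqref{e.sup}, this yields $K\lesssim1+K^{1-p/2}$. As $K$ is finite, we get $K\lesssim1$. Substituting this in \eqref{e.boot} proves the theorem with $\gamma(h,p)\coloneqq\gamma p/4$.
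\end{proof}

The maximal inequality does not depend on the factors being two-point spaces.

\begin{cor}\label{c.product}
Let $\Omega$ be a product of $N$ probability spaces, and let $\B$ be a closed family of subsets of $[N]$ of height at most $h$. Then
\[
\|M_\B f\|_{L^p(\Omega)}\lesssim_{h,p}\|f\|_{L^p(\Omega)},\qquad1<p\le\infty .
\]
\end{cor}

\begin{proof}
The case $p=\infty$ is trivial, so by interpolation we may assume that $1<p<2$. Since $\B$ is finite, $M_\B$ is continuous on $L^p$, and it is enough to consider a dense class of functions. We may thus suppose that all the factors are finite.

A finite probability space is the image of $\{-1,1\}^{\mathbb N}$ under a measure preserving map. We lift $f$ by these maps and approximate it by functions of the first $l$ signs in each factor. Such functions live on the cube with coordinates $[N]\times[l]$, where $E_B$ becomes $E_{B\times[l]}$. The sets $B\times[l]$ form a closed family of the same height as $\B$, and Theorem~\ref{t.cube} applies.
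\end{proof}

\section{Riemann sums along sets of bounded height and along quasichains}

For $S\subset\mathbb N$ we write $R_S^*f\coloneqq\sup_{n\in S}|R_nf|$. Our first result on Riemann sums is a translation of Corollary~\ref{c.product}.

\begin{thm}\label{t.height}
Let $S\subset\mathbb N$ be finite and nonempty, and suppose that $\overline S$ has height at most $h$. Then
\[
\|R_S^*f\|_{L^p(\T)}\lesssim_{h,p}\|f\|_{L^p(\T)},\qquad1<p\le\infty .
\]
\end{thm}

\begin{proof}
We may assume that $S=\overline S$ and $p<\infty$. Let $L\coloneqq\max S$, which is a multiple of every $n\in S$, and give $\mathbb Z/L\mathbb Z$ the uniform measure. For each prime $q$, let $q^v$ be the largest power of $q$ dividing $L$. Expand the residue of $a\in\mathbb Z/L\mathbb Z$ modulo $q^v$ in base $q$, and give the digit of $q^{j-1}$ the index $q^j$. By the Chinese remainder theorem, these digits identify $\mathbb Z/L\mathbb Z$ with a product space whose coordinates are indexed by the prime powers dividing $L$. For $m\mid L$, knowing $a$ modulo $m$ amounts to knowing the digits whose indices divide $m$.

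Let $B(n)$ be the set of prime powers dividing $L/n$. The map $n\mapsto B(n)$ is injective, it reverses the order, and $B(\lcm(n,n'))=B(n)\cap B(n')$. Hence $\B\coloneqq\{B(n):n\in S\}$ is a closed family of height at most $h$.

For $x\in\T$ let $f_x(a)\coloneqq f(x+a/L)$. Then $R_nf(x+a/L)$ is the average of $f_x$ over the class of $a$ modulo $L/n$, which is $E_{B(n)}f_x(a)$. Corollary~\ref{c.product} gives
\[
\frac1L\sum_{a=0}^{L-1}\Big(R_S^*f\Big(x+\frac aL\Big)\Big)^p\lesssim_{h,p}\frac1L\sum_{a=0}^{L-1}\Big|f\Big(x+\frac aL\Big)\Big|^p ,
\]
and we integrate in $x$.
\end{proof}

If $S$ is infinite, then $\overline S$ contains infinite chains. We shall now see that these are harmless when they are nearly comparable with every element.

\begin{thm}\label{t.quasi}
Let $D_1,\dots,D_d$ be quasichains of order $h$, and let $S\subset[D_1,\dots,D_d]$. For $1<p\le\infty$ we have
\[
\|R_S^*f\|_p\lesssim_{d,h,p}\|f\|_p .
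\]
If $S$ is infinite, then for every $f\in L^p(\T)$ we have $R_nf\to\int f$ almost everywhere as $n\to\infty$ in $S$.
\end{thm}

\begin{proof}
If $f$ is a trigonometric polynomial, then $R_nf=\int f$ for all large $n$. The convergence therefore follows from the maximal inequality by density, the case $p=\infty$ being contained in the case $p=2$. By \eqref{e.semigroup} we have $R_S^*f\le R_{D_1}^*\cdots R_{D_d}^*|f|$, so we may assume that $d=1$. By interpolation we may also assume that $1<p<2$.

By monotone convergence it suffices to bound $R_U^*$ uniformly over the finite sets $U\subset\overline{D_1}\cup\{1\}$ with $U=\overline U$ and $1\in U$. Each such $U$ is a quasichain of order $h$. Let $K<\infty$ be the norm of $R_U^*$ on $L^p$.

Choose a maximal chain $1=P_0\mid P_1\mid\dots\mid P_m=\max U$ in $U$, and set $P_j\coloneqq P_m$ for $j>m$. For $0\le i\le m$ let
\[
U_i\coloneqq\{n\in U:\ P_i\mid n\ \text{ and }\ n\mid P_{i+h+1}\}.
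\]
These sets cover $U$. Indeed, given $n\in U$, let $i\le m$ be the largest index with $P_i\mid n$, and let $j$ be the least index with $n\mid P_j$. The numbers $P_l$ with $i<l<j$ are incomparable with $n$, so $j\le i+h+1$.

Each $U_i$ is closed under least common multiples, and we claim that its height is at most $h^2+h+1$. An element of $U_i$ other than $P_i,\dots,P_{i+h+1}$ lies outside the maximal chain. It is therefore incomparable with some $P_l$, and necessarily $i<l<i+h+1$. There are $h$ such values of $l$, and each $P_l$ is incomparable with at most $h$ members of a given chain. A chain in $U_i$ thus has at most $h^2+h+2$ elements, as claimed. By Theorem~\ref{t.height}, the operators $R_{U_i}^*$ are bounded on $L^p$ with constants depending only on $h$ and $p$.

Let $u_i\coloneqq R_{P_i}f-R_{P_{i+h+1}}f$. By \eqref{e.semigroup}, for $n\in U_i$ we have $R_nf=R_{P_{i+h+1}}f+R_nu_i$. Consequently
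\begin{equation}\label{e.split}
R_U^*f\le\max_j|R_{P_j}f|+\max_iR_{U_i}^*u_i .
\end{equation}
The functions $R_{P_m}f,\dots,R_{P_0}f$ form a martingale, so Doob's inequality controls the first term. Each $u_i$ is a sum of at most $h+1$ consecutive differences of this martingale. With $g$ and $u_{i,s}$ as in Lemma~\ref{l.trunc}, Burkholder's inequality therefore gives $\|g\|_p\lesssim_{h,p}\|f\|_p$. Put
\[
a\coloneqq\Big(\sum_i\sum_ss^{2-p}\big(R_{U_i}^*u_{i,s}\big)^p\Big)^{1/p}.
\]
By \eqref{e.trunc} we have $\|a\|_p\lesssim_{h,p}\|g\|_p$, and for all $i$ and $s$,
\[
R_{U_i}^*u_i\le R_{U_i}^*u_{i,s}+sR_U^*g\le s^{1-2/p}a+sR_U^*g .
\]
Using \eqref{e.opt} and H\"older's inequality, we obtain
\[
\Big\|\max_iR_{U_i}^*u_i\Big\|_p\le3\|a\|_p^{p/2}\|R_U^*g\|_p^{1-p/2}\lesssim_{h,p}K^{1-p/2}\|f\|_p .
\]
Now \eqref{e.split} shows that $K\lesssim_{h,p}1+K^{1-p/2}$, and so $K\lesssim_{h,p}1$.
\end{proof}

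\section{The converse of Rudin's theorem for blocks without long ladders}

We say that $S$ is made of the \emph{successive blocks} $S_1,S_2,\dots$ if $S=\bigcup_kS_k$, the sets $S_k$ are finite and nonempty, and every element of $S_k$ divides every element of $S_{k+1}$. In this case $\overline S=\bigcup_k\overline{S_k}$, and elements of different sets $\overline{S_k}$ are comparable. Hence
\begin{equation}\label{e.blocks}
\text{if all }\overline{S_k}\text{ have height at most }h,\text{ then }S\text{ is a quasichain of order }h+1 .
\end{equation}
A \emph{ladder} of length $t$ in a set of integers consists of elements $n_1,\dots,n_t$ of that set and prime powers $q_1,\dots,q_t$ such that $q_j\mid n_l$ if and only if $j\le l$.

\begin{thm}\label{t.rudin}
Let $S$ be an infinite set made of successive blocks, and suppose that for some $t$ no block contains a ladder of length $t$. The following are equivalent, with limits taken as $n\to\infty$ in $S$.
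\begin{enumerate}
\item[(i)] $S$ has finite breadth.
\item[(ii)] $R_S^*$ is bounded on $L^p(\T)$ for every $p>1$.
\item[(iii)] $R_nf\to\int f$ almost everywhere for every $p>1$ and every $f\in L^p(\T)$.
\item[(iv)] $R_nf$ converges almost everywhere for every $f\in L^\infty(\T)$.
\end{enumerate}
\end{thm}

\begin{proof}
We saw in the proof of Theorem~\ref{t.quasi} that (ii) implies (iii), and (iii) clearly implies (iv). Since $R_nf\to\int f$ in $L^2$, an almost everywhere limit can only be $\int f$. Thus (iv) implies (i) by Theorem~\ref{t.known}(ii).

Suppose now that $S$ has breadth $d<\infty$. Let $m_0\mid m_1\mid\dots\mid m_h$ be distinct elements of some $\overline{S_k}$. For $j\in[h]$ choose a prime power $q_j$ that divides $m_j$ but not $m_{j-1}$. As $m_j$ is a least common multiple of elements of $S_k$, there is $n_j\in S_k$ with $q_j\mid n_j$ and $n_j\mid m_j$. For $l<j$ we have $n_l\mid m_{j-1}$, and so $q_j\nmid n_l$.

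Color a pair $j<l$ red if $q_j\mid n_l$, and blue otherwise. A set of $t$ indices with all pairs red gives a ladder of length $t$ in $S_k$. If a set of $d+1$ indices has all pairs blue, then each of its $q_j$ divides $n_j$ and none of the other corresponding $n_l$. These $d+1$ numbers then form a Rudin set. Both cases are excluded, so Ramsey's theorem bounds $h$ in terms of $t$ and $d$. By \eqref{e.blocks} the set $S$ is a quasichain, and (ii) follows from Theorem~\ref{t.quasi}.
\end{proof}

We finish with a family of examples.

\begin{cor}\label{c.planes}
Let $G_1,G_2,\dots$ be disjoint nonempty finite sets of primes, each carrying a matroid of rank at most $r$. Let $P_k$ be the product of the primes in $G_1\cup\dots\cup G_k$, and let
\[
S\coloneqq\Big\{P_k\Big/\prod_{q\in F}q:\ k\ge1,\ F\text{ is a flat of }G_k\Big\}.
\]
Then $R_nf\to\int f$ almost everywhere along $S$ for every $f\in L^p(\T)$, $p>1$. If the $G_k$ are projective planes of unbounded order, then $S$ has infinite dimension.
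\end{cor}

\begin{proof}
The elements with a given $k$ are multiples of $P_{k-1}$ and divisors of $P_k$, where $P_0\coloneqq1$. They thus form successive blocks. Within a block, least common multiples correspond to intersections of flats, and the lattice of flats has height at most $r$. The first assertion follows from \eqref{e.blocks} and Theorem~\ref{t.quasi}.

Suppose that $G_k$ is a projective plane of order $\kappa$, so that it has $N=\kappa^2+\kappa+1$ points and $N$ lines. Consider any $m$ lines, and let $X(q)$ be the number of them passing through the point $q$. Then $\sum_qX(q)=m(\kappa+1)$ and $\sum_qX(q)^2=m(\kappa+m)$. By the Cauchy--Schwarz inequality, these lines cover at least $m(\kappa+1)^2/(\kappa+m)$ points. They therefore miss at most $(\kappa+1)^3/m$ points.

Assume that $S\subset[D_1,\dots,D_d]$ for some chains $D_j$. Write the element of $S$ belonging to a line $\ell$ of $G_k$ as $\lcm(n_1(\ell),\dots,n_d(\ell))$ with $n_j(\ell)\in D_j$. Let $A_j(\ell)$ be the set of primes in $G_k$ that divide $n_j(\ell)$. Then
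\[
A_1(\ell)\cup\dots\cup A_d(\ell)=G_k\setminus\ell .
\]
For fixed $j$, the lines can be ordered so that $A_j(\ell_1)\supset A_j(\ell_2)\supset\cdots$. The set $A_j(\ell_m)$ then misses all of $\ell_1,\dots,\ell_m$, and hence $\sum_\ell|A_j(\ell)|\le(\kappa+1)^3(1+\log N)$. Every line misses exactly $\kappa^2$ points, so
\[
N\kappa^2\le d\,(\kappa+1)^3(1+\log N).
\]
It follows that $d\gtrsim\kappa/\log\kappa$, which is impossible if the orders are unbounded.
\end{proof}

\begin{remark}
The height enters our argument twice: it bounds the number of new indices in Lemma~\ref{l.chain}, and it bounds the depth of the induction in Theorem~\ref{t.cube}. Finite breadth bounds neither, and the converse of Rudin's theorem for arbitrary sets remains open. Our method also gives no information about Orlicz classes near $L^1$, so it does not supersede the endpoint results of \cite{dp,kar}.
\end{remark}

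\end{document}
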